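\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A differential identity for bivariate Gaussian moments and the three-dimensional Gaussian product inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent We give a short proof of the Gaussian product inequality (GPI) $E[X_1^{2}X_2^{2m_2}X_3^{2m_3}]\ge E[X_1^{2}]E[X_2^{2m_2}]E[X_3^{2m_3}]$ of Russell and Sun, together with its equality case. The inequality comes down to the positivity of a $2\times2$ determinant of bivariate moments. One differentiation shows that this determinant, as a function of the correlation, solves a first-order linear equation with non-negative right-hand side.
\end{abstract}

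\section{Introduction and main results}

Several inequalities for Gaussian vectors say that dependence among the coordinates can only increase the expectation of a product. The best known is Royen's Gaussian correlation inequality \cite{Royen}. Another is the Gaussian product inequality (GPI), conjectured in the following form by Li and Wei \cite{LW}: if $(X_1,\dots,X_n)$ is a centered Gaussian random vector and $y_1,\dots,y_n>0$, then
\begin{equation}\label{general}
E\left[\prod_{j=1}^n|X_j|^{y_j}\right]\ge\prod_{j=1}^nE[|X_j|^{y_j}].
\end{equation}
Frenkel \cite{Fr} had settled the case $y_1=\dots=y_n=2$. Lan, Hu and Sun \cite{LHS} treated three even exponents, two of which coincide. Russell and Sun posed the case of exponents $(2,2m_2,2m_3)$ in \cite{RS1} and solved it in \cite{RS2}, using a moment ratio inequality, estimates for hypergeometric functions and computer-generated sums of squares.

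The purpose of this paper is to give a simpler proof of their theorem. The coordinates of our Gaussian vectors are real and have positive variance, but the covariance matrix may be singular.

\begin{thm}[{\cite[Theorem 1.1]{RS2}}]\label{main}
If $(X_1,X_2,X_3)$ is a centered Gaussian random vector and $m_2,m_3$ are positive integers, then
\begin{equation}\label{GPI}
E[X_1^{2}X_2^{2m_2}X_3^{2m_3}]\ge E[X_1^{2}]E[X_2^{2m_2}]E[X_3^{2m_3}],
\end{equation}
with equality if and only if $X_1,X_2,X_3$ are independent.
\end{thm}

Shorter proofs than the original one are already known, and they give more general results. Herry, Malicet and Poly \cite{HMP} cover any three even exponents. They use induction on an exponent, minimize over the compact set of correlation matrices, and distinguish three possible positions of a minimizer, with Lagrange multipliers on the surface of singular matrices. Their result was extended in \cite{KK,KKK}. Recently, Ouimet and Greaves \cite{OG} proved (\ref{general}) in full, by combining a change of variables with $2^n$ branches, determinantal identities for these branches and Jensen's inequality; see \cite{MOM} for a variant. The proof below needs no induction, minimization or change of variables. It consists of one explicit computation with polynomials in a single variable.

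Put $p=2m_2$ and $q=2m_3$. Suppose that $X_2$ and $X_3$ have variance $1$ and correlation $x\in[0,1]$. Define
$$
\kappa=E[|X_2|^p]E[|X_3|^q],\qquad W=|X_2|^p|X_3|^q/\kappa,\qquad M=E[W],
$$
$$
a=E[X_2^2(W-1)],\qquad b=E[X_3^2(W-1)],\qquad c=E[X_2X_3(W-1)].
$$
We regard $M,a,b,c$ as functions of $x$, and a prime denotes $d/dx$. Theorem \ref{main} will follow from the next result.

\begin{thm}\label{det}
For $0\le x<1$, the determinant $\Delta=ab-c^2$ satisfies
\begin{equation}\label{ODE}
(1-x^2)\Delta'+(p+q+4)x\Delta=(p+q+2)(1-x^2)\,c\,(M-1).
\end{equation}
Consequently,
\begin{equation}\label{CS}
\Delta\ge pq\,(1-x^2)^{(p+q+4)/2}>0.
\end{equation}
\end{thm}

The reduction of the GPI to $c^2<ab$ is due to Russell and Sun, who call this an improved Cauchy--Schwarz inequality; see \cite[Lemmas 2.1 and 4.1]{RS1} and \cite[Remark 2.1]{RS2}. It takes only a few lines, and we include it. The moment recursions we use are classical: they are Price's formula \cite{Price} and Gaussian integration by parts, which are also the starting point of \cite{HMP}. Our contribution is the identity (\ref{ODE}), which we have not found in the literature. No result from the cited papers is assumed.

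In Section \ref{sec2}, we derive the moment recursions and show that (\ref{CS}) implies Theorem \ref{main}. In Section \ref{sec3}, we prove Theorem \ref{det}, which completes the argument. Section \ref{sec4} contains remarks on real exponents and on the scope of the method.

\section{Relation between GPI and the determinant}\label{sec2}

\subsection{Moment identities}

\begin{lem}\label{lem}
For $0\le x\le1$, we have
\begin{gather}
(1-x^2)a'=(p+2)(c-xa),\qquad (1-x^2)b'=(q+2)(c-xb),\label{ab}\\
c'=(p+1)(q+1)M-1,\label{c}\\
a-xc=(1-x^2)[(p+1)M-1],\qquad b-xc=(1-x^2)[(q+1)M-1].\label{lin}
\end{gather}
Moreover, $(M,a,b,c)=(1,p,q,0)$ at $x=0$, and $M>1$, $c>0$, $a>0$ for $0<x\le1$.
\end{lem}

\noindent{\bf Proof.}\ \ Let $\mu_{j,k}=E[X_2^jX_3^k]/\kappa$, so that
$$
M=\mu_{p,q},\qquad a=\mu_{p+2,q}-1,\qquad b=\mu_{p,q+2}-1,\qquad c=\mu_{p+1,q+1}-x.
$$
The generating function
\begin{equation}\label{gen}
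\phi=\sum_{j,k\ge0}\mu_{j,k}\frac{s^jt^k}{j!\,k!}=\frac1\kappa\exp\left(\frac{s^2}{2}+xst+\frac{t^2}{2}\right)
\end{equation}
satisfies $\partial_x\phi=st\phi$ and $\partial_s\phi-x\partial_t\phi=(1-x^2)s\phi$. Comparing coefficients, we get, for $j,k\ge1$,
\begin{equation}\label{rec}
\mu_{j,k}'=jk\,\mu_{j-1,k-1},\qquad \mu_{j+1,k-1}-x\mu_{j,k}=(1-x^2)\,j\,\mu_{j-1,k-1}.
\end{equation}
The choice $(j,k)=(p+1,q+1)$ gives (\ref{c}) and the first identity of (\ref{lin}). The choice $(j,k)=(p,q+2)$ gives
$$
(1-x^2)b'=(q+2)(\mu_{p+1,q+1}-x\mu_{p,q+2})=(q+2)(c-xb).
$$
The two remaining identities follow by exchanging $X_2$ and $X_3$.

At $x=0$, independence gives $M=1$ and $c=0$, so $a=p$ and $b=q$ by (\ref{lin}). By (\ref{gen}), $M$ is a polynomial in $x$ with non-negative coefficients. It is not constant, since $M(1)=\frac{(p+q-1)!!}{(p-1)!!\,(q-1)!!}>1$. Hence $M>1$ on $(0,1]$. On this interval, (\ref{c}) now gives $c>0$, and then (\ref{lin}) gives $a>0$.\hfill$\Box$

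\subsection{$\Delta>0$ $\Rightarrow$ GPI}\label{sub}

\noindent{\bf Proof of Theorem \ref{main}, given (\ref{CS}).}\ \ After multiplying $X_2$ and $X_3$ by non-zero constants, we may assume that they have variance $1$ and correlation $x\in[0,1]$. By orthogonal projection,
$$
X_1=\alpha X_2+\beta X_3+Z,
$$
where $Z$ is centered, possibly zero, and independent of $(X_2,X_3)$. If $x=1$, then $X_2=X_3$ and we take $\beta=0$. The difference between the two sides of (\ref{GPI}), divided by $\kappa$, is
$$
E[X_1^2(W-1)]=(a\alpha^2+2c\alpha\beta+b\beta^2)+(M-1)E[Z^2].
$$
The last term is non-negative by Lemma \ref{lem}. The quadratic form is positive unless $\alpha=\beta=0$, because $a>0$ and either $ab-c^2>0$ (if $x<1$) or $\beta=0$ (if $x=1$). This proves (\ref{GPI}).

If equality holds, then $\alpha=\beta=0$, so $X_1=Z$ is independent of $(X_2,X_3)$. Since $E[Z^2]=E[X_1^2]>0$, we also get $M=1$, that is, $x=0$. Thus $X_1,X_2,X_3$ are independent. The converse is clear.\hfill$\Box$

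\section{Proof of Theorem \ref{det}}\label{sec3}

By (\ref{ab}),
$$
(1-x^2)\Delta'=(p+2)(c-xa)b+(q+2)(c-xb)a-2(1-x^2)cc'.
$$
When we add $(p+q+4)x(ab-c^2)$, the terms containing $ab$ cancel. Using (\ref{lin}) and (\ref{c}), we obtain
\begin{align*}
&(1-x^2)\Delta'+(p+q+4)x\Delta\\
&\quad=c\,\big\{(p+2)(b-xc)+(q+2)(a-xc)-2(1-x^2)c'\big\}\\
&\quad=(1-x^2)\,c\,\big\{(p+2)[(q+1)M-1]+(q+2)[(p+1)M-1]\\
&\hspace{7cm}-2[(p+1)(q+1)M-1]\big\}\\
&\quad=(p+q+2)(1-x^2)\,c\,(M-1).
\end{align*}
This is (\ref{ODE}). Its right-hand side is non-negative by Lemma \ref{lem}, so $\Delta/(1-x^2)^{(p+q+4)/2}$ is non-decreasing on $[0,1)$. The value of this function at $x=0$ is $pq$, and (\ref{CS}) follows.\hfill$\Box$

\section{Concluding remarks}\label{sec4}

\noindent{\bf Remark 1}\ \ The argument does not depend on $p$ and $q$ being even integers. It also proves the following statement, which appears in \cite[Section 5]{RS2} for $p,q\ge12$ and is contained in the results of \cite{KK} and \cite{OG}.

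\begin{pro}
If $(X_1,X_2,X_3)$ is a centered Gaussian random vector and $p,q>0$ are real, then
$$
E[X_1^2|X_2|^p|X_3|^q]\ge E[X_1^2]E[|X_2|^p]E[|X_3|^q],
$$
with equality if and only if $X_1,X_2,X_3$ are independent.
\end{pro}

\noindent{\bf Proof.}\ \ Subsection \ref{sub} and Section \ref{sec3} use $p$ and $q$ only through Lemma \ref{lem}, and they need (\ref{ab}) and (\ref{c}) only for $x<1$. So it suffices to check the lemma in this form.

For $0\le x<1$ and integers $i,l\ge-1$, put $\mu_{p+i,q+l}=E[X_2^iX_3^lW]$, which is finite because $p,q>0$. The density $\varphi(u,v)$ of $(X_2,X_3)$ satisfies
$$
\partial_x\varphi=\partial_u\partial_v\varphi,\qquad (u-xv)\varphi=-(1-x^2)\partial_u\varphi.
$$
For $i\ge0$, the function $u^i|u|^p$ is locally absolutely continuous with derivative $(p+i)u^{i-1}|u|^p$, and similarly for $v^l|v|^q$. Integration by parts therefore gives (\ref{rec}) for $(j,k)=(p+i,q+l)$ with $i,l\ge0$. The identities (\ref{ab})--(\ref{lin}) and the values at $x=0$ follow as before.

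For $0<x<1$, we have $\varphi(u,v)>\varphi(u,-v)$ whenever $uv>0$, and hence $M'=pq\,E[W/(X_2X_3)]>0$. The functions $M,a,b,c$ are continuous on $[0,1]$ by dominated convergence. Thus (\ref{lin}) extends to $x=1$, and $M>1$ on $(0,1]$. As before, $c>0$ and $a>0$ there.\hfill$\Box$

\vskip 0.5cm

\noindent{\bf Remark 2}\ \ For $p=q=2$, we have $M=1+2x^2$, $a=b=2+12x^2$ and $c=8x+6x^3$. Thus
$$
\Delta=4-16x^2+48x^4-36x^6,
$$
and both sides of (\ref{ODE}) equal $96x^3-24x^5-72x^7$. Already in this case, $\Delta$ has coefficients of both signs and is not monotone on $[0,1]$. Its positivity becomes visible after division by $(1-x^2)^4$.

\vskip 0.5cm

\noindent{\bf Remark 3}\ \ The moment ratio inequality \cite[Theorem 1.2]{RS2}, through which Theorem \ref{main} was first obtained, is neither used nor reproved here. It is stronger than the GPI requires, and it fails for some small exponents, whereas (\ref{CS}) holds for all exponents. Our proof does rely on the exponent of $X_1$ being $2$, since this is what makes the problem a quadratic one. For higher powers of $X_1$, we refer to \cite{HMP} and \cite{OG}.

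\end{document}
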